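\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{facts}[theorem]{Facts}
\newtheorem{notation}[theorem]{Notation}

\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\dist}{dist}
\newcommand{\BR}{\mathbb R}
\newcommand{\BH}{\mathbb H}
\newcommand{\mF}{\mathcal F}
\newcommand{\mG}{\mathcal G}
\newcommand{\mN}{\mathcal N}
\newcommand{\mU}{\mathcal U}
\newcommand{\mW}{\mathcal W}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\PML}{\mathcal{PML}(S)}
\newcommand{\FPML}{\mathcal{FPML}(S)}
\newcommand{\EL}{\mathcal{EL}(S)}

\begin{document}

\title[Intersection numbers and ending lamination space]{Intersection numbers and the topology of ending lamination space}
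\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be an orientable surface of genus $g$ with $p$ punctures and let $n=3g+p-4\ge 1$. We give a short proof of Gabai's theorem that $\EL$ is $(n-1)$-connected and $(n-1)$-locally connected. It rests on the continuity of the intersection number and an induction on complexity. We also reprove his theorem that $\EL$ is the $n$-dimensional N\"obeling space when $g=0$.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Let $S$ be a complete orientable hyperbolic surface of finite area, with genus $g$ and $p$ punctures. Put $n=3g+p-4$, so that projective measured lamination space $\PML$ is a sphere of dimension $2n+1$. An \emph{ending lamination} is a minimal geodesic lamination that crosses every simple closed geodesic. Let $\FPML\subset\PML$ consist of the points whose support is an ending lamination. The space $\EL$ of ending laminations carries the quotient topology from the forgetful map $\phi:\FPML\to\EL$. Klarreich \cite{K} identified it with the Gromov boundary of the curve complex.

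For $n=0$ it is classical that $\EL$ is the space of irrational numbers, so we assume $n\ge1$. Storm asked whether $\EL$ is then connected. After partial answers by Leininger and Schleimer \cite{LS} and by Leininger, Mj and Schleimer \cite{LMS}, Gabai \cite{G1} proved that it is path connected and locally path connected. Wright \cite{W} later found another proof of this inside the curve graph. Hensel and Przytycki \cite{HP} showed that the five-punctured sphere gives the N\"obeling curve. The following two theorems are the main results of Gabai's paper \cite{G2}. To our knowledge that paper contains their only previous proofs.

\begin{theorem}\label{main}
The space $\EL$ is $(n-1)$-connected and $(n-1)$-locally connected.
\end{theorem}

\begin{theorem}\label{nobeling}
If $S$ is the sphere with $n+4$ punctures, then $\EL$ is homeomorphic to the $n$-dimensional N\"obeling space, the set of points of $\BR^{2n+1}$ with at most $n$ rational coordinates.
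\end{theorem}

As in \cite{G2}, we span a sphere in $\EL$ by a disc in $\PML$, push the disc off the set $B_C$ of laminations not crossing $C$ for one curve $C$ after another, and take a limit. Since $B_C$ has codimension one, the pushes are large, and the problem is to control them. In \cite{G2} this is done with markers, tags and two kinds of cascade.

We use one kind of control: the lamination at each point of the disc must keep crossing every member of a given compact set. This has two advantages. First, such a condition passes to subsurfaces. To push off a multicurve we apply the same statement in its complementary pieces, after which the weight of some curve can be lowered to zero. Second, the limit is easy to take. A lamination never crosses itself, so a lamination that crosses all of a compact set lies outside that set. This lets us keep the successive discs away from each $B_C$ and make them Cauchy with respect to the intersection number. No Hausdorff limits, train tracks or curve complexes occur in the proof of Theorem \ref{main}.

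Several ideas are borrowed. Lowering the weight of a curve after first arranging that the rest of the lamination can take its place is Gabai's idea, and \S\ref{allB} is a counterpart of his argument with stryker curves. Induction on complexity is used for paths by Wright \cite{W}. The compact sets $A^\perp$ below are implicit in the Kobayashi--Luo argument that the curve complex is unbounded; see \cite{MM}. For Theorem \ref{nobeling} we follow the plan of \cite{HP} and \cite{G2}, including their Euler characteristic count and the attracting grid that they adapt from Nag\'orko. We replace their splitting sequences by cellulations that need no choices. These come from Rauzy graphs of cutting sequences, which are close to the unzipped tracks of Zhu and Bonahon \cite{ZB}. The stratification used to bound the dimension is in the spirit of \cite{BHW}. No result of \cite{G1} or \cite{G2} is assumed.

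We collect standard material in \S\ref{basic} and lift maps from $\EL$ to $\PML$ in \S\ref{lifts}. The induction is in \S\ref{pushing}, and \S\ref{allB} strengthens its conclusion. We take the limit in \S\ref{limit} and prove Theorem \ref{main} in \S\ref{connected}. Theorem \ref{nobeling} is proved in \S\S\ref{cells}--\ref{dimension}.

\section{Definitions and standard facts}\label{basic}

Let $\ML(S)$ be the space of compactly supported measured geodesic laminations, including $0$. We identify $\PML$ with the laminations of length one. A \emph{curve} is a simple closed geodesic, and a \emph{multicurve} is a set of disjoint curves. We say that $\lambda$ \emph{crosses} $\gamma$ if $i(\lambda,\gamma)>0$, that is, if their supports meet transversely. We say that $\lambda$ crosses a set $A\subset\PML$ if it crosses \emph{every} member of $A$. For a multicurve $\Gamma$, put
$$B_\Gamma=\{\lambda\in\ML(S): i(\lambda,c)=0\text{ for all }c\in\Gamma\}.$$

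\begin{facts}\label{facts}
For the following see \cite{Th}, \cite{FLP}, \cite{PH} and \cite{Bon}.

i) The intersection number is continuous, symmetric and homogeneous, and $i(\lambda,\lambda)=0$. A measured lamination is determined by its intersection numbers with curves. Laminations that do not cross can be added, and length and $i(\cdot,\gamma)$ are additive on such sums.

ii) The support of $\lambda$ is a finite union of minimal laminations, in each of which every half-leaf is dense. A point $\lambda\in\PML$ lies in $\FPML$ if and only if it crosses every curve. In that case it crosses every point of $\PML$ with a different support.

iii) If $\lambda_k\to\lambda$, then in $\BH^2$ every leaf of $\lambda$ is a limit of leaves of the $\lambda_k$. This is the semicontinuity of supports under weak convergence of measures.
\end{facts}

\begin{definition}
A \emph{domain} $Y$ is a component of the complement of a possibly empty multicurve. Its frontier is a multicurve $\partial Y$. Its \emph{complexity} $\xi(Y)$ is the largest number of disjoint curves in the open set $Y$, so $\xi(S)=n+1$. We write $\ML(Y)\subset\ML(S)$ for the laminations supported in $Y$. If $Y\subsetneq Y'$ are domains, then some curve of $\partial Y$ lies in $Y'$, and so $\xi(Y)<\xi(Y')$.
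\end{definition}

\begin{lemma}[Dehn--Thurston]\label{coordinates}
Let $\Gamma$ be a multicurve in a domain $Y$, and let $Y_1,\dots,Y_q$ be the components of $Y\setminus\Gamma$ of positive complexity. Then $\ML(Y_j)\cong\BR^{2\xi(Y_j)}$, and there is a homeomorphism
$$\ML(Y)\to\ML(Y_1)\times\dots\times\ML(Y_q)\times\BR^\Gamma\times\BR^\Gamma,\qquad\lambda\mapsto(\mu_1,\dots,\mu_q,u,v),$$
such that $\lambda\in B_\Gamma$ if and only if $v=0$ and all $u_c\ge0$. In that case $\lambda=\sum_j\mu_j+\sum_c u_c\,c$.
\end{lemma}

\begin{proof}
Use Dehn--Thurston coordinates \cite[\S3.1]{PH} for a pants decomposition containing $\partial Y\cup\Gamma$. Each pants curve $c$ contributes a pair $(m_c,t_c)\in[0,\infty)\times\BR$, with $(0,t)$ identified with $(0,-t)$. Here $m_c=i(\lambda,c)$, and if $m_c=0$ then $|t_c|$ is the weight of $c$. Identify this folded half-plane with the $(u_c,v_c)$-plane so that $(0,t)$ goes to $(|t|,0)$. Then group the coordinates according to the domains $Y_j$.
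\end{proof}

\begin{notation}
For a compact set $A\subset\PML$, let $A^\perp$ be the set of $\gamma\in\PML$ with $i(\gamma,\alpha)=0$ for some $\alpha\in A$. It is compact and contains $A$. For $z\in\EL$ put $M_z=\phi^{-1}(z)$. By Facts \ref{facts}, $M_z=\{\lambda\}^\perp$ for each $\lambda\in M_z$, so $M_z$ is compact and $M_z^\perp=M_z$. A sequence in $\PML$ \emph{tends to} $z$ if all its accumulation points lie in $M_z$. For each open $U\subset\EL$, fix an open set $\hat U\subset\PML$ with $\hat U\cap\FPML=\phi^{-1}(U)$.
\end{notation}

\begin{lemma}\label{tends}
i) Every neighborhood of $M_z$ in $\PML$ contains $\phi^{-1}(U)$ for some neighborhood $U$ of $z$.

ii) A sequence $\lambda_k\in\FPML$ tends to $z$ if and only if $\phi(\lambda_k)\to z$.

iii) If $\lambda_k$ tends to $z$, $\gamma_k\in\PML$ and $i(\lambda_k,\gamma_k)\to0$, then $\gamma_k$ tends to $z$.
\end{lemma}

\begin{proof}
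Let $A$ be the complement of an open neighborhood of $M_z$. The open set $\PML\setminus A^\perp$ contains $M_z$ and misses $A$, and membership in it depends only on the support. So $U=\phi(\FPML\setminus A^\perp)$ satisfies i). Part ii) follows from i) and the continuity of $\phi$. Part iii) follows from $M_z^\perp=M_z$.
\end{proof}

A \emph{$\Gamma$-arc} of $\lambda$ is a segment of a leaf between two consecutive crossings with the multicurve $\Gamma$. By Facts \ref{facts} ii), a minimal component of $\lambda$ that crosses a curve of $\Gamma$ is a union of $\Gamma$-arcs.

\begin{lemma}\label{arcs}
Let $a$ be a $\Gamma$-arc of $\lambda$. For all $\lambda'$ near $\lambda$, every $\mu\in B_\Gamma$ that does not cross $\lambda'$ is disjoint from the interior of $a$.
\end{lemma}

\begin{proof}
A lift $\tilde a\subset\BH^2$ joins two disjoint lifts of curves of $\Gamma$. By Facts \ref{facts} iii), some leaf of $\lambda'$ crosses both of these lifts. A leaf of $\mu$ meeting the interior of $\tilde a$ would separate the two lifts, and so would cross that leaf.
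\end{proof}

\begin{lemma}\label{finite}
Let $Y$ be a domain with $\xi(Y)\ge1$. Let $E\subset\PML$ be a compact set, each member of which crosses a curve of $\partial Y$. Then there are finitely many curves in $Y$ such that every $\mu\in\ML(Y)$ crossing all of them crosses $E$.
\end{lemma}

\begin{proof}
Each $\gamma\in E$ has a $\partial Y$-arc $a$ with interior in $Y$. In the metric completion of $Y$, take a regular neighborhood of $a$ together with the boundary components that it meets. This is a pair of pants and $Y$ is not, so one of its boundary components is isotopic to a curve $d\subset Y$. Let $\gamma'$ be near $\gamma$. By Lemma \ref{arcs}, any $\mu\in\ML(Y)$ not crossing $\gamma'$ misses $a$, and so has $i(\mu,d)=0$. Cover $E$ by finitely many such neighborhoods.
\end{proof}

\section{Lifting maps from $\EL$ to $\PML$}\label{lifts}

The map $\lambda\mapsto i(\lambda,\cdot)$ embeds $\PML$ in the Banach space $\mathbb E$ of continuous functions on $\PML$. By Facts \ref{facts} i), each $M_z$ is convex in $\mathbb E$. A sphere is an absolute neighborhood retract, so we may fix an open set $\mN\subset\mathbb E$ and a retraction $r:\mN\to\PML$.

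\begin{lemma}\label{lift}
Let $L$ be a compact metric space and $g:L\to\EL$ a continuous map. There is a continuous map $h:L\times(0,1]\to\mN$, with values in the convex hull of $\phi^{-1}(g(L))$, such that $rh(y_k,t_k)$ tends to $g(y)$ whenever $(y_k,t_k)\to(y,0)$.
\end{lemma}

\begin{proof}
Choose $\psi(y)\in M_{g(y)}$ for each $y\in L$. For each $m\ge1$, take a partition of unity $\{\rho_a\}$ subordinate to a finite cover by balls $B(y_a,1/m)$, and put $h(y,1/m)=\sum_a\rho_a(y)\psi(y_a)$. Interpolate linearly in $t$ between these values.

For $t\le1/m$, the point $h(y',t)$ is a convex combination of points $\psi(y'')$ with $d(y',y'')<1/m$. The $\eta$-neighborhood of $M_{g(y)}$ in $\mathbb E$ is convex, and by Lemma \ref{tends} i) it contains $\psi(y'')$ for all $y''$ near $y$. Hence $\dist(h(y_k,t_k),M_{g(y)})\to0$ whenever $(y_k,t_k)\to(y,0)$. As $L$ is compact, $h(L\times(0,t_0])\subset\mN$ for some $t_0>0$. Restrict to $(0,t_0]$ and rescale $t$.
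\end{proof}

\section{Pushing off a multicurve}\label{pushing}

\begin{definition}
A \emph{constraint} on a space $X$ is a closed set $\mF\subset X\times\PML$. A map $f:X\to\ML(S)$ \emph{obeys} $\mF$ if $f(x)$ crosses $\gamma$ for all $(x,\gamma)\in\mF$. Since $\PML$ is compact, this is an open condition on the pair $(x,f(x))$. A homotopy obeys $\mF$ if each of its maps does.
\end{definition}

The next proposition is the heart of the paper. On a first reading, take $\Omega=\ML(Y)$ and $F=\emptyset$. The general case is needed in \S\ref{allB}.

\begin{proposition}\label{push}
Let $\Gamma$ be a nonempty multicurve in a domain $Y$, and let $K$ be a compact polyhedron with $\dim K<\xi(Y)$. Let $\Omega\subset\ML(Y)$ be open and $F\subset\PML$ be compact, and suppose that a point of $\ML(Y)\cap B_\Gamma$ lies in $\Omega$ if and only if it crosses $F$. If $f:K\to\Omega$ obeys a constraint $\mF$, then there is a homotopy in $\Omega$, obeying $\mF$, from $f$ to a map whose image misses $B_\Gamma$.
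\end{proposition}

\begin{proof}
We induct on $\xi(Y)$. Write $f=(\mu_1,\dots,\mu_q,u,v)$ as in Lemma \ref{coordinates}.

\medskip\noindent\emph{Step 1: General position.}
Small homotopies stay in $\Omega$ and obey $\mF$. So we may assume that $u$ and $v$ are piecewise linear and, after subtracting a generic small vector from $v$, that $\dim v^{-1}(0)\le\dim K-|\Gamma|$. Then $T=f^{-1}(B_\Gamma)$ is a compact polyhedron with
$$\dim T<\xi(Y)-|\Gamma|=\xi(Y_1)+\dots+\xi(Y_q)=:D.$$
If $D=0$, then $T$ is empty and we are done. This covers the case $\xi(Y)=1$. Assume from now on that $T\ne\emptyset$.

Let $\mG=(\mF\cap(T\times\PML))\cup(T\times F)$. The map $f|T$ obeys $\mG$, and any map $T\to\ML(Y)\cap B_\Gamma$ obeying $\mG$ has image in $\Omega$. The function
$$i(f(x),\gamma)=\sum_j i(\mu_j(x),\gamma)+\sum_c u_c(x)\,i(c,\gamma)$$
has a positive lower bound on the compact set $\mG$. So there is $\epsilon>0$ such that every $(x,\gamma)\in\mG$ satisfies one of the following:
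\begin{itemize}
\item[(a)] $i(\mu_j(x),\gamma)\ge2\epsilon$ for some $j$;
\item[(b)] $u_c(x)>0$ and $i(c,\gamma)\ge\epsilon$ for some $c\in\Gamma$.
\end{itemize}
Let $\Gamma_j=\Gamma\cap\partial Y_j$, which is nonempty because $Y$ is connected. Let $E_j$ be the compact set of $\gamma\in\PML$ such that $i(c,\gamma)\ge\epsilon$ for some $c\in\Gamma_j$. Once $\mu_j(x)$ crosses $E_j$, the curves of $\Gamma_j$ will no longer be needed at $x$.

\medskip\noindent\emph{Step 2: Moving in the complementary domains.}
Triangulate $T$ so finely that, for all $j$ and all $\gamma\in\PML$, the function $i(\mu_j(\cdot),\gamma)$ varies by at most $\epsilon$ on each simplex. Subdivide barycentrically, and label each barycenter by the dimension of its simplex. The labels lie in $\{0,\dots,D-1\}$, and adjacent vertices have different labels. Split the labels into blocks of sizes $\xi(Y_1),\dots,\xi(Y_q)$. Let $L_j$ be the subcomplex spanned by the vertices with labels in block $j$, so that $\dim L_j<\xi(Y_j)$. Grouping barycentric coordinates by blocks gives
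$$x=\sum_j s_j(x)\,\pi_j(x),\qquad s_j(x)\ge0,\qquad\sum_j s_j(x)=1,$$
where $s_j$ is continuous on $T$ and $\pi_j:\{s_j>0\}\to L_j$ is continuous.

The map $\mu_j|L_j$ obeys the constraint $\{(y,\gamma):i(\mu_j(y),\gamma)\ge\epsilon\}$. Lemma \ref{finite} gives finitely many curves in $Y_j$ associated to $E_j$. Apply the inductive hypothesis in $Y_j$ to each of them in turn, with $\Omega=\ML(Y_j)$ and $F=\emptyset$. After treating a curve $d$, add $L_j\times\{d\}$ to the constraint. We obtain a homotopy $H_j^t:L_j\to\ML(Y_j)$ starting at $\mu_j|L_j$ and obeying the constraint above, such that $H_j^1(y)$ crosses $E_j$ for all $y\in L_j$.

For $s_j(x)>0$, consider the path in $\ML(Y_j)$ that first follows the $\mu_j$-image of the segment from $x$ to $\pi_j(x)$, and then follows $H_j^t(\pi_j(x))$. Multiply its time parameter by a cutoff function of $s_j(x)$ that vanishes near $0$ and equals $1$ on $[1/(2q),1]$. This gives a homotopy $\mu_j^t:T\to\ML(Y_j)$ starting at $\mu_j|T$. By the choice of triangulation,
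\begin{itemize}
\item[(1)] if $i(\mu_j(x),\gamma)\ge2\epsilon$, then $\mu_j^t(x)$ crosses $\gamma$ for all $t$;
\item[(2)] if $s_j(x)\ge1/(2q)$, then $\mu_j^1(x)$ crosses $E_j$.
\end{itemize}
Run these homotopies for all $j$, keeping $u$ and $v$ fixed. By (1), the resulting homotopy of $f|T$ obeys $\mG$.

\medskip\noindent\emph{Step 3: Lowering the weights.}
Choose $\chi_j:T\to[0,1]$ equal to $0$ where $s_j\le1/(2q)$ and to $1$ where $s_j\ge1/q$. Keeping the $\mu_j^1$ and $v=0$ fixed, deform the weights by
$$u_c^t=u_c\prod_{j\,:\,c\in\Gamma_j}(1-t\chi_j).$$
This homotopy obeys $\mG$. Indeed, in case (a) the lamination $\mu_j^1(x)$ crosses $\gamma$. In case (b), either the weight of $c$ at $x$ does not change, or $\chi_j(x)>0$ for some $j$ with $c\in\Gamma_j$. In the latter event $\gamma\in E_j$, and $\mu_j^1(x)$ crosses $\gamma$ by (2).

Each $x\in T$ has $s_j(x)\ge1/q$ for some $j$, so $u_c^1(x)=0$ for some $c$. Finally, decrease all the coordinates $u_c$ by a small constant. This stays in $\Omega$, obeys $\mF$, and moves the image of $T$ off $B_\Gamma$.

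\medskip\noindent\emph{Step 4: Extending to $K$.}
Let $h^t:T\to\Omega$ be the concatenation of the homotopies in Steps 2 and 3. It obeys $\mF$, fixes $v$, and never increases any $u_c$. Let $\pi:N\to T$ be a retraction of an open neighborhood of $T$ in $K$. Using the Euclidean coordinates of Lemma \ref{coordinates}, put
$$f^t(x)=f(x)+h^t(\pi(x))-f(\pi(x)),\qquad x\in N.$$
This agrees with $h^t$ on $T$. So, after shrinking $N$, it lies in $\Omega$ and obeys $\mF$ for all $t$. Choose $\theta:K\to[0,1]$ supported in $N$ and equal to $1$ on $T$. The homotopy $f^{t\theta(x)}(x)$, taken to be constant outside $N$, moves the image of $T$ off $B_\Gamma$. At a point $x\notin T$ we began with $v(x)\neq0$ or with some $u_c(x)<0$, and both conditions persist. So the final map misses $B_\Gamma$.
\end{proof}

\section{Crossing all of $B_C$}\label{allB}

Fix a curve $C$. We now improve a disc that crosses $C$ to one that crosses every nonzero lamination in $B_C$.

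Let $R$ be the union of $C$ with a finite nonempty set of $C$-arcs of a lamination. Recall that there is a smallest domain containing $R$, the domain \emph{filled} by $R$. It is obtained from a regular neighborhood of $R$ by adding the complementary discs and once-punctured discs and straightening the boundary. Every nonzero measured lamination in this domain meets $R$, and a measured lamination disjoint from $R$ does not cross its boundary.

Given $\lambda\notin B_C$, choose finitely many $C$-arcs of $\lambda$ so that the filled domain has maximal complexity. Call their union with $C$ by the name $R(\lambda)$, and the filled domain $W(\lambda)$. By maximality, $W(\lambda)$ is the smallest domain containing $C$ and all the $C$-arcs of $\lambda$. For a domain $W\supset C$, let $F_W$ be the compact set $\PML\cap\ML(W)\cap B_C$. It contains the point representing $C$.

\begin{lemma}\label{W}
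Let $\lambda\notin B_C$.

i) $\lambda\in B_{\partial W(\lambda)}$.

ii) $W(\lambda')\supset W(\lambda)$ for all $\lambda'$ near $\lambda$.

iii) If $W\supset C$ is a domain and $\lambda\in B_{\partial W}$, then $W(\lambda)\subset W$. Equality holds if and only if $\lambda$ crosses $F_W$.
\end{lemma}

\begin{proof}
i) The minimal components of $\lambda$ that cross $C$ lie in $W(\lambda)$, and the others are disjoint from $R(\lambda)$.

ii) The multicurve $\partial W(\lambda')$ is disjoint from $C$ and does not cross $\lambda'$. By Lemma \ref{arcs} it misses the connected set $R(\lambda)$. So $R(\lambda)\subset W(\lambda')$.

iii) The set $R(\lambda)$ misses $\partial W$, so $W(\lambda)\subset W$. If the inclusion is strict, then some curve of $\partial W(\lambda)$ lies in $W$. It gives a member of $F_W$ not crossed by $\lambda$. Conversely, suppose that $\gamma\in F_W$ does not cross $\lambda$. Then $C$ is not a leaf of $\gamma$, so $\gamma$ is disjoint from $C$ and hence from all $C$-arcs of $\lambda$. Thus $R(\lambda)$ does not fill $W$.
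\end{proof}

\begin{proposition}\label{crossB}
Let $K$ be a compact polyhedron with $\dim K\le n$, and let $f:K\to\ML(S)$ obey a constraint $\mF$. Then there is a homotopy obeying $\mF$ from $f$ to a map each of whose values crosses $B_C\cap\PML$.
\end{proposition}

\begin{proof}
Let $V_k=\{\lambda\notin B_C:\xi(W(\lambda))\ge k\}$. Then $V_1=\ML(S)\setminus B_C$, so Proposition \ref{push} moves $f$ into $V_1$. By Lemma \ref{W} iii) with $W=S$, every member of $V_{n+1}$ crosses $B_C\cap\PML$. It therefore suffices to move a map $f:K\to V_k$ into $V_{k+1}$ for $1\le k\le n$.

For a finite set $\mW$ of domains of complexity $k$ containing $C$, put
$$\Omega(\mW)=V_{k+1}\cup\{\lambda\notin B_C:W(\lambda)\in\mW\}.$$
These sets are open by Lemma \ref{W} ii), and they cover $V_k$. By compactness, $f(K)\subset\Omega(\mW)$ for some $\mW$. Let $W\in\mW$. Since $k\le n$, the multicurve $\partial W$ is nonempty. By Lemma \ref{W} iii), a point of $B_{\partial W}$ lies in $\Omega(\mW)$ if and only if it crosses $F_W$. So Proposition \ref{push}, with $Y=S$ and $\Gamma=\partial W$, moves $f$ into $\Omega(\mW)\setminus B_{\partial W}$. By Lemma \ref{W} i) this set lies in $\Omega(\mW\setminus\{W\})$. After $|\mW|$ such steps, $f$ maps into $\Omega(\emptyset)=V_{k+1}$.
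\end{proof}

\section{Approximation by maps into $\EL$}\label{limit}

\begin{theorem}\label{approx}
Let $X$ be a compact polyhedron or an open ball, of dimension at most $n$. Let $f:X\to\PML$ and $\epsilon:X\to(0,\infty)$ be continuous. Then there is a function $\lambda:X\to\FPML$ such that $\phi\circ\lambda$ is continuous and $i(f(x),\lambda(x))\le\epsilon(x)$ for all $x$.
\end{theorem}

The function $\lambda$ itself need not be continuous.

\begin{proof}
Exhaust $X$ by compact polyhedra $K_j$ with $K_j\subset\inte K_{j+1}$. List the curves of $S$ as $C_1,C_2,\dots$ so that each occurs infinitely often. Put $f_0=f$ and
$$\mF_0=\{(x,\gamma):i(f(x),\gamma)\ge\epsilon(x)\}.$$
After decreasing $\epsilon$, we may assume that $\mF_0$ meets $\{x\}\times\PML$ for every $x$. Then a map obeying $\mF_0$ is nowhere zero.

Suppose that $f_{j-1}:X\to\PML$ obeys a constraint $\mF_{j-1}\supset\mF_0$. Apply Proposition \ref{crossB} to $f_{j-1}|K_{j+1}$ and $C_j$. Cut off the homotopy so that it is supported in $\inte K_{j+1}$ and is complete on $K_j$, and rescale to length one. We get $f_j:X\to\PML$ obeying $\mF_{j-1}$. By compactness, there is a closed neighborhood $N_j$ of $B_{C_j}\cap\PML$ that is crossed by $f_j(x)$ for all $x\in K_j$. So $f_j$ obeys
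$$\mF_j=\mF_{j-1}\cup(K_j\times N_j)\cup\{(x,\gamma):i(f_j(x),\gamma)\ge1/j\}.$$

Let $\lambda(x)$ be any accumulation point of the sequence $f_m(x)$. For $m\ge j$ the map $f_m$ obeys $\mF_j$, and $f_m(x)$ does not cross itself. Hence $(x,f_m(x))\notin\mF_j$. Passing to the limit gives, for all $x$ and all $j\ge1$,
$$i(f(x),\lambda(x))\le\epsilon(x),\qquad i(f_j(x),\lambda(x))\le1/j,\qquad\lambda(x)\notin B_{C_j}\ \text{ if }x\in K_j.$$
The last condition shows that $\lambda(x)\in\FPML$.

Suppose that $x_k\to x$ and that $\lambda'$ is an accumulation point of $\lambda(x_k)$. Each $f_j$ is continuous, so the second condition gives $i(f_j(x),\lambda')\le1/j$ for all $j$. Therefore $i(\lambda(x),\lambda')=0$. Thus $\lambda(x_k)$ tends to $\phi(\lambda(x))$, and $\phi\circ\lambda$ is continuous by Lemma \ref{tends} ii).
\end{proof}

\section{Connectivity and local connectivity of $\EL$}\label{connected}

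\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{approx}, applied to a point, shows that $\EL$ is nonempty. Let $1\le k\le n$ and let $g:S^{k-1}\to\EL$ be continuous. Say that a continuous map $f:\inte B^k\to\PML$ \emph{spans} $g$ if $f(x_j)$ tends to $g(y)$ whenever $x_j\to y\in S^{k-1}$. Given such an $f$ and a number $\eta>0$, apply Theorem \ref{approx} with $\epsilon(x)=\min\{\eta,1-|x|\}$. By Lemma \ref{tends} ii) and iii), the maps $\phi\circ\lambda$ and $g$ together form a continuous map $G:B^k\to\EL$.

Take $h$ from Lemma \ref{lift}, and regard $S^{k-1}\times(0,1]$ as a collar of the end of $\inte B^k$. Since $\pi_{k-1}(S^{2n+1})$ is trivial, $rh$ extends over $\inte B^k$. The extension spans $g$. Hence $\EL$ is $(n-1)$-connected.

Now let $U$ be an open neighborhood of $z\in\EL$. Let $N_\eta$ be the open $\eta$-neighborhood of $M_z$ in $\mathbb E$. For small $\eta$ we have $N_\eta\subset\mN$, and
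\begin{equation}\tag{$*$}
\alpha\in r(N_\eta),\quad\gamma\in\PML,\quad i(\alpha,\gamma)\le\eta\quad\Longrightarrow\quad\gamma\in\hat U.
\end{equation}
Otherwise Lemma \ref{tends} iii) would give a sequence outside $\hat U$ tending to $z$. Fix such an $\eta$. By Lemma \ref{tends} i), there is a neighborhood $U'\subset U$ of $z$ with $\phi^{-1}(U')\subset N_\eta$.

If $g$ has image in $U'$, then $h$ has image in the convex set $N_\eta$. So $h$ extends to a map $\inte B^k\to N_\eta$, whose composition with $r$ spans $g$. By $(*)$, the resulting extension $G$ has image in $U$. Hence $\EL$ is $(n-1)$-locally connected.
\end{proof}

\section{Cellulations of $\PML$ by cutting sequences}\label{cells}

For the rest of the paper, $S$ is the sphere with $n+4$ punctures. Fix an ideal triangulation of $S$ and lift it to $\BH^2$. Every lifted leaf of a lamination $\lambda\in\ML(S)$ follows a bi-infinite line in the dual tree.

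\begin{definition}
A \emph{word} of length $k$ is an embedded path of $k$ edges in the dual tree, up to reversal and deck transformations. Let $\lambda(w)$ be the transverse measure of the leaves that follow a fixed lift of $w$. It is continuous in $\lambda$, and it is positive exactly when $w$ occurs in a leaf of $\lambda$. For $m\ge1$, let $L_m(\lambda)$ be the set of words of length $2m+1$ that occur in $\lambda$.
\end{definition}

\begin{proposition}\label{cellulation}
There are finite cellulations $\Delta_1,\Delta_2,\dots$ of $\PML$ by convex polytopes, in which the open cell $\sigma_m(\lambda)$ of $\Delta_m$ containing $\lambda$ and its open star are
$$\sigma_m(\lambda)=\{\gamma:L_m(\gamma)=L_m(\lambda)\},\qquad\St_m(\lambda)=\{\gamma:L_m(\gamma)\supset L_m(\lambda)\}.$$
They have the following properties.

i) $\Delta_{m+1}$ subdivides $\Delta_m$, and $\sigma_m(\lambda)$ depends only on the support of $\lambda$.

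ii) If $\lambda\in\FPML$, then $\dim\sigma_m(\lambda)\ge n+1$.

iii) If $\lambda\in M_z$, then the compact sets $\overline{\St_m(\lambda)}$ decrease to $M_z$.
\end{proposition}

\begin{proof}
Consider nonnegative weights on the words of length $2m+1$. For each word of length $2m$, impose the \emph{switch condition} that its two extensions at one end have the same total weight as its two extensions at the other end. The solutions form a rational polyhedral cone $Q$. The map $\Phi:\ML(S)\to Q$ given by $\lambda\mapsto(\lambda(w))_w$ is continuous and homogeneous. It is injective, since $\lambda$ is determined by its intersection numbers with the edges of the triangulation. As $\PML$ is compact, $\Phi$ is a closed embedding. We show that its image is a union of faces of $Q$.

Fix $\lambda\ne0$. In each triangle, group the arcs of $\lambda$ by the word of length $2m$ centered at that triangle. The arcs of a group are parallel. An arc lying between two of them is trapped by their leaves, and so belongs to the same group. Hence the groups span disjoint, possibly degenerate, rectangles. Rectangles on opposite sides of an edge meet exactly when a leaf runs from one into the other. So the union $Z$ of the rectangles collapses to an embedded graph $\tau$. It has one vertex for each word of length $2m$ occurring in $\lambda$, and one edge for each member of $L_m(\lambda)$.

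An integer point of $Q$ supported in $L_m(\lambda)$ gives disjoint simple loops running along $\tau$, in which each word occurs the prescribed number of times. These loops do not backtrack in the dual graph, so none is null-homotopic. None is peripheral either. Otherwise $\lambda$ would have arcs in every corner at some puncture, and the arcs nearest the puncture would close up to a peripheral leaf. So the integer point lies in the image of $\Phi$. That image is a closed cone, so it contains the whole face of $Q$ supported in $L_m(\lambda)$.

Projectivizing these faces gives $\Delta_m$, with the stated cells and stars. Property i) holds because $L_{m+1}(\lambda)$ determines $L_m(\lambda)$.

For ii), the face supported in $L_m(\lambda)$ contains a point positive on all edges of $\tau$, and it is cut out by one equation for each vertex. So its dimension is at least $-\chi(\tau)$. If $\lambda\in\FPML$, then $Z$ is connected. No complementary region of $Z$ contains two punctures, since a curve surrounding them would miss $\lambda$. So $Z$ has at least $n+4$ complementary regions in the sphere, and $-\chi(\tau)\ge n+2$.

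For iii), the stars decrease and contain $M_z$. If $\gamma\notin M_z$, then a leaf of $\gamma$ crosses a leaf of $\lambda$ in $\BH^2$. For large $m$ these leaves follow paths $w$ and $w'$ of length $2m+1$ such that every geodesic following $w$ crosses every geodesic following $w'$. No lamination contains both words. So $\{\gamma':\gamma'(w)>0\}$ is a neighborhood of $\gamma$ that misses $\St_m(\lambda)$.
\end{proof}

\section{Locally finite families of discs}\label{discs}

\begin{lemma}\label{polish}
The space $\EL$ is Polish, that is, separable and completely metrizable.
\end{lemma}

\begin{proof}
The space $\FPML$ is a $G_\delta$ subset of a sphere. The map $\phi$ has compact fibers, and it is closed by Lemma \ref{tends} i). The image of a Polish space under a continuous closed map with compact fibers is Polish \cite[3.9.10, 4.3.26, 4.4.15]{En}.
\end{proof}

\begin{definition}
Given an open cover $\mU$ of a space $X$, two maps into $X$ are \emph{$\mU$-close} if their values at each point lie in a common member of $\mU$. The space $X$ has the \emph{locally finite $n$-discs property} if, for every $\mU$ and all maps $f_1,f_2,\ldots:B^n\to X$, there are maps $g_m$ that are $\mU$-close to $f_m$ and whose images form a locally finite family.
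\end{definition}

\begin{proposition}\label{lfd}
The space $\EL$ has the locally finite $n$-discs property.
\end{proposition}

\begin{proof}
Let $\mU$ and $f_1,f_2,\dots$ be given. Call an open cell $\sigma$ of some $\Delta_j$ \emph{small} if $\dim\sigma>n$ and $(\overline{\St\sigma})^\perp\subset\hat U$ for some $U\in\mU$, where the star is taken in $\Delta_j$. A cell of $\Delta_j$ with a small face is small. So the complement $A_m$ of all the small cells of $\Delta_1,\dots,\Delta_m$ is a subcomplex of $\Delta_m$ and of every later cellulation. By Proposition \ref{cellulation} ii) and iii) and the equality $M_z^\perp=M_z$, each $M_z$ lies in a small cell of $\Delta_j$ for large $j$. Hence $M_z$ misses $A_m$ for large $m$.

\begin{claim}
For every map $h:B^n\to\PML$ there is a map $h':B^n\to A_m$ such that, for each $x$, either $h'(x)=h(x)$, or both points lie in the closure of one small cell of $\Delta_1,\dots,\Delta_m$.
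\end{claim}

Treat the small cells of $\Delta_1,\dots,\Delta_m$ in that order, and within each $\Delta_j$ in order of decreasing dimension. When we reach $\sigma$, the current map misses the rest of $\St\sigma$, so $h^{-1}(\sigma)$ is open. The set $h^{-1}(\bar\sigma)$ has dimension at most $n$, and $\partial\sigma$ is a sphere of dimension at least $n$. So $h|h^{-1}(\partial\sigma)$ extends to a map $h^{-1}(\bar\sigma)\to\partial\sigma$, by \cite[Theorem VI.4]{HW}. Redefine $h$ on $h^{-1}(\bar\sigma)$ to be this extension. The cells treated so far have a subcomplex of $\Delta_j$ as their complement, so the new map misses all of them. A point first moved in $\sigma$ stays in $\bar\sigma$ afterwards, because $\bar\sigma$ is a subcomplex of every later cellulation. This proves the Claim.

Fix $m$. Apply Lemma \ref{lift} to $f_m$ and put $h_k=rh(\cdot,1/k)$. Let $h_k'$ be given by the Claim. Theorem \ref{approx} gives $\lambda_k:B^n\to\FPML$ with $\phi\circ\lambda_k$ continuous and $i(h_k'(x),\lambda_k(x))\le1/k$.

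We show that $\phi\circ\lambda_k$ is $\mU$-close to $f_m$ for large $k$. If not, choose points $x_k$ where closeness fails. Pass to a subsequence along which
$$x_k\to x,\qquad h_k(x_k)\to\alpha,\qquad h_k'(x_k)\to\alpha',\qquad\lambda_k(x_k)\to\alpha''.$$
Then $\alpha\in M_{f_m(x)}$ and $i(\alpha',\alpha'')=0$. Only finitely many cells are involved, so either $\alpha'=\alpha$, or $\alpha,\alpha'\in\bar\sigma$ for a small cell $\sigma$. In the first case $\alpha''\in M_{f_m(x)}$, and in the second $\alpha,\alpha''\in\bar\sigma^\perp$. In both cases $\alpha,\alpha''\in\hat U$ for some $U\in\mU$. Then $f_m(x_k)$ and $\phi(\lambda_k(x_k))$ lie in $U$ for large $k$, a contradiction.

Let $g_m=\phi\circ\lambda_k$ for such a $k\ge m$. Every value of $g_m$ supports a point of $\PML$ having intersection number at most $1/m$ with some point of $A_m$. Suppose that the images $g_m(B^n)$ are not locally finite at $z$. Then Lemma \ref{tends} ii) and iii) give points $\alpha_m\in A_m$, for infinitely many $m$, that tend to $z$. This is impossible, since the $A_m$ are decreasing closed sets that eventually miss $M_z$.
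\end{proof}

\section{Dimension and the N\"obeling space}\label{dimension}

We use four classical facts about separable metric spaces \cite[Chapters II--IV]{HW}. A countable union of closed sets of dimension $\le0$ has dimension $\le0$. A union of $n+1$ sets of dimension $\le0$ has dimension $\le n$. In a space of dimension $<n$, any $n$ pairs of disjoint closed sets can be separated by $n$ closed sets with empty intersection. The $n$ pairs of opposite faces of the cube $I^n$ cannot be so separated.

\begin{proposition}\label{dim}
The space $\EL$ has dimension $n$.
\end{proposition}

\begin{proof}
Write $\sigma_m(z)$ and $\St_m(z)$ for the cell and the star of any point of $M_z$. By Proposition \ref{cellulation}, the images in $\EL$ of the sets $\St_m(z)\cap\FPML$ form a basis of open neighborhoods of $z$. Also $\dim\sigma_m(z)$ is nonincreasing in $m$, with eventual value $d(z)\in\{n+1,\dots,2n+1\}$. Put
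$$X_d=\{z:d(z)=d\},\qquad X_{d,m}=\{z\in X_d:\dim\sigma_m(z)\le d\}.$$
Then $X_d=\bigcup_mX_{d,m}$. Each $X_{d,m}$ is closed in $X_d$, because the $d$-skeleton of $\Delta_m$ is closed and membership in it depends only on the support.

For $k\ge m$, every $z\in X_{d,m}$ has $\dim\sigma_k(z)=d$, while all other cells of $\St_k(z)$ have larger dimension. So the basic neighborhoods of level $k$ partition $X_{d,m}$ into relatively open sets, which are therefore also relatively closed. Thus $\dim X_{d,m}\le0$. It follows that $\dim X_d\le0$ and $\dim\EL\le n$.

For the reverse inequality it suffices to find a map $g:I^n\to\EL$ under which disjoint faces have disjoint images. Indeed, closed sets separating the images of opposite faces pull back to closed sets separating the faces themselves.

We define $g$ one face $e$ at a time, in order of increasing dimension. Let $P$ be the union of the images of the faces already treated that are disjoint from $e$. It is compact and misses $g(\partial e)$. Extend $g$ over $e$ by Theorem \ref{main}. Proposition \ref{lfd}, applied to a constant sequence, gives maps $g':e\to\EL\setminus P$ arbitrarily close to $g|e$. In an $(n-1)$-locally connected metric space, a map of a sphere of dimension $<n$ is homotopic to all sufficiently close maps by arbitrarily small homotopies \cite[Theorem 5.1]{Du}. So we may choose $g'$ such that $g|\partial e$ is homotopic to $g'|\partial e$ in $\EL\setminus P$. This homotopy, together with $g'$, extends $g|\partial e$ to a map $e\to\EL\setminus P$, as required.
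\end{proof}

The last ingredient is the characterization of N\"obeling spaces due to Ageev \cite{Av}, Levin \cite{Le} and Nag\'orko \cite{Na}. We use the form derived in \cite[\S2]{HP}, which is also the form used in \cite{G2}.

\begin{theorem}\label{characterization}
An $n$-dimensional Polish space that is $(n-1)$-connected, is $(n-1)$-locally connected and has the locally finite $n$-discs property is homeomorphic to the $n$-dimensional N\"obeling space.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{nobeling}]
The hypotheses of Theorem \ref{characterization} hold for $\EL$ by Proposition \ref{dim}, Lemma \ref{polish}, Theorem \ref{main} and Proposition \ref{lfd}.
\end{proof}

\end{document}
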